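\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\spinor}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spin}{Spin}

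\title[Windows for $D_4$ and $G_2^{\dagger}$ flops]{Windows for Generalized Grassmannian Flops: $D_4$ and $G_2^{\dagger}$ Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xie's theorem that flops of type $D_4$ and $G_2^{\dagger}$ induce derived equivalences. We exhibit a subcategory on the common blow-up, defined by a condition along the exceptional divisor, on which both blow-down functors are equivalences. The two types are treated together. Besides the decompositions of Orlov and Kapranov, the proof uses one formal lemma, tautological sequences, and the acyclicity of at most three line bundles.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The two sides of a flop have the same canonical class on a common resolution. Bondal--Orlov and Kawamata predicted that they also have the same bounded derived category of coherent sheaves, which we denote by $D(-)$.

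\begin{conjecture}[DK conjecture \cite{BO02,Kaw02}]
If $\pi_\pm\colon X\to X_\pm$ are projective birational morphisms of smooth varieties with $\pi_+^*K_{X_+}\sim\pi_-^*K_{X_-}$, then $D(X_+)\cong D(X_-)$.
\end{conjecture}

The basic test case is when both $\pi_\pm$ are smooth blow-ups. Kanemitsu \cite{Kan22} showed that the exceptional divisor is then a family of \emph{roofs}, which are Fano manifolds with two projective bundle structures, and he labelled the known roofs by Dynkin types. The conjecture is known for standard and Mukai flops \cite{BO95,Kaw02,Nam03}, and the types $C_2$, $G_2$ and $D_5$ are treated in \cite{Seg16,Kuz18,Ued19,RX24}. Xie \cite{Xie24} proved it for the types $D_4$ and $G_2^{\dagger}$. This paper gives a simpler proof of Xie's theorem.

\subsection{Main Results}
The $D_4$ roof is the orthogonal Grassmannian $OGr(3,8)$, and the $G_2^{\dagger}$ roof is a subvariety of it of codimension two. Each roof $E$ has two $\PP^{r-1}$-bundle structures $p_\pm\colon E\to Q_\pm$ over smooth quadrics, where $r=4$ for $D_4$ and $r=3$ for $G_2^{\dagger}$. Write $\cO(a,b)=p_+^*\cO(a)\otimes p_-^*\cO(b)$, and let $\cV$ be the tautological bundle of rank three. Define subcategories of $D(E)$ by
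\[
\cA=\langle \cO(1,-1),\,\cO,\,\cV^\vee,\,\cO(-1,1)\rangle,\qquad
\cC=\begin{cases}
\langle \cA,\,\cA(1,0)\rangle&\text{for }D_4,\\
\langle \cA,\,\cO(1,0),\,\cO(0,1)\rangle&\text{for }G_2^{\dagger}.
\end{cases}
\]
A \emph{flop of type $D_4$ or $G_2^{\dagger}$} is a pair of blow-ups $\pi_\pm\colon X\to X_\pm$ of smooth varieties along $Q_\pm\subset X_\pm$, with the same exceptional divisor $j\colon E\hookrightarrow X$ and with $\pi_\pm|_E=p_\pm$. The varieties $X_\pm$ need not be projective.

\begin{theorem}\label{thm}
For every flop of type $D_4$ or $G_2^{\dagger}$, the two functors
\[
\Pi_\pm\colon \{F\in D(X): j^*F\in\cC\}\longrightarrow D(X_\pm),\qquad
F\longmapsto \pi_{\pm*}\big(F\otimes\cO_X((r-2)E)\big),
\]
are equivalences. In particular $D(X_+)\cong D(X_-)$.
\end{theorem}

The last assertion is \cite[Theorem 1.2]{Xie24}. The flops are constructed there as total spaces of vector bundles, but the argument applies to any model, and so does ours.

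The form of $\Pi_\pm$ shows that $\Phi=\Pi_-\Pi_+^{-1}$ is compatible with the flop. It is the identity over the common open set $X\setminus E$. Moreover $f_{-*}\Phi\cong f_{+*}$ for all proper morphisms $f_\pm\colon X_\pm\to Z$ with $f_+\pi_+=f_-\pi_-$.

The proof also works in families. Let $G$ be $\Spin(8)$ or $G_2$, according to the type. A $G$-torsor over a smooth projective variety $B$ defines a relative roof $p_\pm\colon\cE\to\cQ_\pm$ over $B$. A \emph{relative flop} is defined as above, with $\cE$ as exceptional divisor.

\begin{theorem}[relative cases]\label{relthm}
For every relative flop $\cX_+\leftarrow\cX\to\cX_-$ of type $D_4$ or $G_2^{\dagger}$, there is an equivalence $D(\cX_+)\cong D(\cX_-)$.
\end{theorem}

\subsection{Other related work}
Xie follows the mutation method of Kuznetsov \cite{Kuz18} and Ueda \cite{Ued19}. The orthogonal complements of $D(X_\pm)$ in $D(X)$ are generated by $24$ exceptional objects in type $D_4$ and by $12$ in type $G_2^{\dagger}$. They are matched by a separate sequence of mutations for each type, based on a list of Ext computations on $X$. We take from \cite{Xie24} the category $\cA$, its two descriptions, and the idea of moving the outer line bundles of Kapranov's collection.

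The simplification comes from describing $D(X_\pm)$ itself, by a condition along $E$, rather than its complement. This leaves only $8$ or $6$ bundles, all on the roof, and only the subcategory they generate matters. No Ext group between particular objects on $X$ is computed. The vanishings for twisted spinor bundles in \cite{Xie24} are replaced by the symmetry of the roof.

Hara \cite{Har24,Har25} gave different proofs for the total spaces, by constructing tilting bundles with the Borel--Weil--Bott theorem. He obtained $f_{-*}\Phi\cong f_{+*}$ for those models, and noted that this was unclear for the equivalences built from mutations. The twisted push-forward of a common bundle on $X$ appears in \cite{Har24}. Rampazzo and Zhang \cite{RZ26} showed that a sequence of mutations for a single roof gives equivalences in arbitrary families, including families more general than those of Theorem~\ref{relthm}.

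Subcategories defined by restriction to an exceptional divisor are due to Kuznetsov \cite{Kuz08}. We call them windows, by analogy with the theory of GIT quotients \cite{HHP08,Seg11,HL15,BFK19}. Our formal lemma, Lemma~\ref{shift}, adapts to a divisor Halpern-Leistner and Shipman's description of window shifts as mutations \cite{HLS16}. It takes the place of the Serre functor in \cite{Xie24}.

\subsection{K3 fibrations}
Let $\xi$ be a section of $\cO(1,1)$ on a relative roof $\cE$. We allow a twist by a line bundle from $B$. Let $\cM_\pm\subset\cQ_\pm$ be the zero scheme of $p_{\pm*}\xi$.

\begin{theorem}\label{K3}
Suppose that the zero scheme of $\xi$ is a smooth divisor, as it is for a general member of a base point free system. Then the general fiber of $\cM_\pm\to B$ is a K3 surface of degree $12$, and $D(\cM_+)\cong D(\cM_-)$.
\end{theorem}

For $B$ a point, see \cite{IMOU20,KR22}. Theorems~\ref{relthm} and~\ref{K3} are the remaining two theorems of \cite{Xie24}, and our method recovers both.

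Section~\ref{roofs} describes the two roofs. Section~\ref{windows} introduces windows, and Section~\ref{proof} proves Theorem~\ref{thm}. Theorems~\ref{relthm} and~\ref{K3} are proved in Sections~\ref{rel} and~\ref{K3sec}.

\subsection*{Conventions}
We work over $\mathbb C$, and all functors are derived. Subcategories are strictly full and triangulated, and $\langle-\rangle$ denotes the subcategory generated. A sequence of subcategories is \emph{semiorthogonal} if all morphisms from a later term to an earlier one vanish. A subcategory is \emph{admissible} if its inclusion has both adjoints. We use two standard facts \cite{BK89}. An exceptional collection on a smooth projective variety generates an admissible subcategory. If $\cB\subset\cT$ is admissible, then the quotient functor $\cT\to\cT/\cB$ is an equivalence on each of the two orthogonals of $\cB$.

\section{Flops of Type $D_4$ and $G_2^{\dagger}$}\label{roofs}

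\subsection{The $D_4$ roof}
Let $V_8$ be a nondegenerate quadratic space of dimension $8$. Its isotropic $4$-planes form two families $\spinor_\pm$, with tautological bundles $\cU_\pm$. Each $\spinor_\pm$ is a smooth quadric of dimension $6$, and $\det\cU_\pm=\cO(-2)$. Its two spinor bundles are $\cU_\pm^\vee$ and $\cU_\pm(1)$; see \cite{Ott88}. We normalize spinor bundles to be globally generated.

An isotropic $3$-plane lies in a unique $4$-plane of each family. This defines the $\PP^3$-bundles $p_\pm\colon OGr(3,V_8)\to\spinor_\pm$. We omit $p_\pm^*$ from the notation for bundles. The quadratic form makes $\cU_+/\cV$ dual to $\cU_-/\cV$. Hence $\det\cV=\cO(-1,-1)$, and there are exact sequences
\begin{equation}\label{euler}
0\to\cO(1,-1)\to\cU_+^\vee\to\cV^\vee\to0,\qquad
0\to\cO(-1,1)\to\cU_-^\vee\to\cV^\vee\to0.
\end{equation}
Thus $OGr(3,V_8)$ is the bundle of lines in $\cU_\pm^\vee(-2)$, with tautological subbundle $\cO(-1,-1)$. Since $\det(\cU_\pm^\vee(-2))=\omega_{\spinor_\pm}$, its canonical bundle is $\cO(-4,-4)$.

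\subsection{Ottaviani bundles and the $G_2^{\dagger}$ roof}
Choose smooth hyperplane sections $Q_\pm\subset\spinor_\pm$, and put
\[
R=p_+^{-1}(Q_+)\cap p_-^{-1}(Q_-)\subset OGr(3,V_8).
\]
The fibers of $p_\pm$ map to linear $3$-spaces in $\spinor_\mp$, and a smooth quadric of dimension $5$ contains no such space. So $R$ is a $\PP^2$-bundle over both $Q_+$ and $Q_-$. Equivalently, the equation of $Q_\mp$ is a nowhere vanishing section of $\cU_\pm(1)$. The quotient by this section, restricted to $Q_\pm$, is an Ottaviani bundle $\cG_\pm^\vee$, and $R$ is the bundle of lines in $\cG_\pm(-1)$.

This is the $G_2^{\dagger}$ roof \cite[\S5]{Kan22}, \cite[\S2.1]{Har24}. Every Ottaviani bundle gives the same roof, since any two of them differ by an automorphism of the quadric \cite{Ott88,Ott90}. The spinor bundle of $Q_\pm$ is the restriction of $\cU_\pm^\vee$. The sequences \eqref{euler} restrict to $R$, and $\omega_R=\cO(-3,-3)$ by adjunction.

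\subsection{The associated flops}
From now on $E$ is either roof, with $Q_\pm=\spinor_\pm$ in type $D_4$, and $L=\cO(1,1)$. In both cases
\[
\dim Q_\pm=r+2,\qquad \omega_E=L^{-r},
\]
and $L$ is a relative hyperplane bundle for both $\PP^{r-1}$-bundles $p_\pm$. All the facts above are symmetric under exchanging the two signs together with the two coordinates of $\cO(a,b)$. Fix a flop
\[
\begin{tikzcd}
Q_+\arrow[d,hook] & E\arrow[l,"p_+"']\arrow[r,"p_-"]\arrow[d,hook,"j"] & Q_-\arrow[d,hook]\\
X_+ & X\arrow[l,"\pi_+"']\arrow[r,"\pi_-"] & X_-.
\end{tikzcd}
\]
The conormal bundle $\cO_E(-E)$ has degree one on lines in the fibers of both projections, so it is $L$. The examples in \cite{Xie24} are $X_\pm=\Tot(\cU_\pm^\vee(-2))$ and $X_\pm=\Tot(\cG_\pm(-1))$, with $X=\Tot(L^{-1})$. The second pair is called $Y,Y'$ there.

Put $\cD_\pm=p_\pm^*D(Q_\pm)$. For a subcategory $\cB\subset D(E)$, abbreviate $\cB\otimes L^m$ to $\cB L^m$. We use Orlov's projective bundle and blow-up formulas \cite{Orl92}.
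\begin{itemize}
\item[(O1)] The functors $p_\pm^*$ are fully faithful, and $p_{\pm*}(\cD_\pm L^m)=0$ for $-r<m<0$. Any $r$ consecutive subcategories $\cD_\pm L^m$, in increasing order of $m$, form a semiorthogonal decomposition of $D(E)$.
\item[(O2)] The functors $\pi_\pm^*$ are fully faithful, and there are semiorthogonal decompositions
\[
D(X)=\langle j_*(\cD_\pm L^{1-r}),\dots,j_*(\cD_\pm L^{-1}),\,\pi_\pm^*D(X_\pm)\rangle .
\]
\end{itemize}

\subsection{Some cohomological results}
Kapranov's theorem \cite{Kap88} gives the full exceptional collection
\[
\cO(-2),\ \cO(-1),\ \cO,\ \text{the spinor bundles},\ \cO(1),\ \dots,\ \cO(r-1)
\]
on a smooth quadric of dimension $r+2$. We pull it back along $p_+$ and cut it into three pieces.

\begin{proposition}\label{kap}
There is a semiorthogonal decomposition $\cD_+=\langle\cK_1,\cK_2,\cK_3\rangle$ into the following admissible subcategories of $D(E)$:
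\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & \cK_1 & \cK_2 & \cK_3\\ \hline
G_2^{\dagger} & \langle\cO(-2,0),\cO(-1,0)\rangle & \langle\cO,\cU_+^\vee,\cO(1,0)\rangle & \langle\cO(2,0)\rangle\\
D_4 & \langle\cO(-2,0),\cO(-1,0)\rangle & \langle\cO,\cU_+^\vee,\cO(1,0),\cU_+^\vee(1,0)\rangle & \langle\cO(2,0),\cO(3,0)\rangle
\end{array}
\]
\end{proposition}

\begin{proof}
We have only changed one generator. In type $D_4$, the tautological sequence
\[
0\to\cU_+(1)\to V_8\otimes\cO(1)\to\cU_+^\vee(1)\to0
\]
on $\spinor_+$ lets us replace the second spinor bundle $\cU_+(1)$ by $\cU_+^\vee(1)$.
\end{proof}

The next lemma is the only cohomology computation in the proof.

\begin{lemma}\label{van}
$\Hom(\cK_3,\cK_1L)=0$.
\end{lemma}

\begin{proof}
The category $\cK_1L$ is generated by $\cO(-1,1)$ and $\cO(0,1)$. So we must show that $\cO(-a,1)$ is acyclic for $2\le a\le r$. If $a<r$, it is acyclic on the fibers of $p_-$. If $a=r$, its Serre dual is $p_-^*\cO(-r-1)$, and $\cO(-r-1)$ is acyclic on a quadric of dimension $r+2$.
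\end{proof}

\section{Windows}\label{windows}

The \emph{window} of a subcategory $\cB\subset D(E)$ is
\[
\cW(\cB)=\{F\in D(X): j^*F\in\cB\}.
\]
We regard $\Pi_\pm=\pi_{\pm*}(-\otimes\cO_X((r-2)E))$ as a functor on all of $D(X)$.

\begin{lemma}\label{start}
The functors $\Pi_\pm$ have the following properties.
\begin{enumerate}
\item $\Pi_\pm$ restricts to an equivalence $\cW(\cD_\pm)\to D(X_\pm)$.
\item $\Pi_\pm j_*(\cD_\pm L^m)=0$ for $-1\le m\le r-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the signs. Clearly $\pi^*D(X_\pm)\subset\cW(\cD)$. Conversely, let $j^*F\in\cD$. By adjunction and (O1), $\Hom(F,j_*(\cD L^m))=0$ for $-r<m<0$, so $F\in\pi^*D(X_\pm)$ by (O2).

The sheaf $\cO_X((r-2)E)/\cO_X$ is filtered by the sheaves $j_*L^{-k}$ with $1\le k\le r-2$, and $\pi_*$ kills these by (O1). The projection formula now gives $\Pi\pi^*\cong\mathrm{id}$, which proves (1).

For (2), the object $\Pi j_*b$ is the direct image of $p_*(b\otimes L^{2-r})$. This vanishes for $b\in\cD L^m$ by (O1), since $-r<m+2-r<0$.
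\end{proof}

Suppose that $\cB\subset D(E)$ is admissible and that the sequence $\cB,\cB',\cB L$ is semiorthogonal. We then say that $\langle\cB,\cB'\rangle$ and $\langle\cB',\cB L\rangle$ \emph{differ by a shift of $\cB$}.

\begin{lemma}[window shift]\label{shift}
In this situation $\cW(\langle\cB,\cB'\rangle)\cong\cW(\langle\cB',\cB L\rangle)$. If an exact functor $\Pi$ on $D(X)$ kills $j_*\cB$ and is an equivalence on one of these windows, then it is an equivalence on the other.
\end{lemma}

\begin{proof}
Both windows lie in $\cT=\cW(\langle\cB,\cB',\cB L\rangle)$. For $b\in\cB$, consider the standard triangle of a divisor,
\[
b\otimes L[1]\longrightarrow j^*j_*b\longrightarrow b .
\]
It shows that $j_*\cB\subset\cT$. Since $\Hom(\cB L,\cB)=0$, it also shows that $j_*$ is fully faithful on $\cB$. The functor $j_*$ has the adjoints $j^*$ and $j^!=j^*(-)\otimes L^{-1}[-1]$, and $\cB$ is admissible. Hence $j_*\cB$ is admissible in $\cT$.

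For $F\in\cT$ and $b\in\cB$, adjunction gives
\[
\Hom(j_*b,F)=\Hom(b\otimes L[1],\,j^*F),\qquad \Hom(F,j_*b)=\Hom(j^*F,\,b).
\]
The first group vanishes for all $b$ exactly when $j^*F\in\langle\cB,\cB'\rangle$. The second vanishes for all $b$ exactly when $j^*F\in\langle\cB',\cB L\rangle$. So the two windows are the two orthogonals of $j_*\cB$ in $\cT$, and each maps by an equivalence to $\cT/j_*\cB$. The last assertion follows because $\Pi|_\cT$ factors through this quotient.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

We connect both $\cD_+$ and $\cD_-$ to $\cC$ by shifts.

\begin{description}
\item[Step 1 (two shifts)]
Since $r\ge3$, the sequence
\[
\cK_3L^{-1},\quad \cK_1,\quad \cK_2,\quad \cK_3,\quad \cK_1L
\]
is semiorthogonal by (O1) and Proposition~\ref{kap}. By Lemma~\ref{van}, it remains so when the last two terms are interchanged. We can therefore shift $\cK_1$, and then $\cK_3L^{-1}$:
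\[
\cD_+=\langle\cK_1,\cK_2,\cK_3\rangle
\ \rightsquigarrow\
\langle\cK_2,\cK_3,\cK_1L\rangle=\langle\cK_2,\cK_1L,\cK_3\rangle
\ \rightsquigarrow\
\langle\cK_3L^{-1},\cK_2,\cK_1L\rangle=:\cC_+ .
\]
By Lemma~\ref{start}(2), $\Pi_+j_*$ kills $\cK_1$ and $\cK_3L^{-1}$. So Lemmas~\ref{start}(1) and~\ref{shift} show that $\Pi_+$ is an equivalence on $\cW(\cC_+)$.

Twisting by $\cO(t,0)$ preserves $\cD_+$, so the same argument applies to $\cC_+(t,0)$ for every integer $t$. Exchanging the signs, we obtain a category $\cC_-$ such that $\Pi_-$ is an equivalence on $\cW(\cC_-(0,t))$ for every $t$.

\item[Step 2 (the $G_2^{\dagger}$ case)]
For either roof, the sequences \eqref{euler} show that the generator $\cV^\vee$ of $\cA$ may be replaced by $\cU_+^\vee$ or by $\cU_-^\vee$. In type $G_2^{\dagger}$, the category $\cC_+$ is generated by
\[
\cO(1,-1);\qquad \cO,\ \cU_+^\vee,\ \cO(1,0);\qquad \cO(-1,1),\ \cO(0,1).
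\]
Thus $\cC_+=\langle\cA,\cO(1,0),\cO(0,1)\rangle=\cC$. This description is symmetric, so $\cC_-=\cC$ as well. The theorem follows in this case.

\item[Step 3 (the $D_4$ case)]
Now $\cC_+$ is generated by
\[
\cO(1,-1),\ \cO(2,-1);\qquad \cO,\ \cU_+^\vee,\ \cO(1,0),\ \cU_+^\vee(1,0);\qquad \cO(-1,1),\ \cO(0,1).
\]
Thus $\cC_+=\langle\cA,\cA(1,0)\rangle=\cC$, and by symmetry $\cC_-=\langle\cA,\cA(0,1)\rangle$. By Step~1, $\Pi_+$ is an equivalence on $\cW(\cC)$, and $\Pi_-$ is an equivalence on the window of
\[
\cC_-(0,-1)=\langle\cA(0,-1),\cA\rangle .
\]
We claim that this category and $\cC$ differ by a shift of $\cA(0,-1)$.

Since $r=4$, the sequence
\[
\cK_3L^{-1},\quad \cK_2,\quad \cK_3,\quad \cK_1L,\quad \cK_2L,\quad \cK_1L^2
\]
is semiorthogonal by (O1). Interchange the two middle terms, using Lemma~\ref{van}. The first three terms then generate $\cC_+$, and the last three generate $\cC_+L$. Hence $\Hom(\cC_+L,\cC_+)=0$, and by symmetry $\Hom(\cC_-L,\cC_-)=0$. In particular,
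\[
\Hom(\cA(1,1),\cA)=\Hom(\cA(1,1),\cA(1,0))=\Hom(\cA(1,1),\cA(0,1))=0 .
\]
After twisting, these equalities say that $\cA(0,-1),\,\cA,\,\cA(1,0)$ is semiorthogonal.

Finally, $\cA$ is generated by $\cO(-1,1),\,\cO,\,\cU_-^\vee,\,\cO(1,-1)$. These bundles lie in $\cD_-L^{-1}$, $\cD_-$, $\cD_-$ and $\cD_-L$ respectively, so they form an exceptional collection by (O1) and Kapranov's theorem. Hence $\cA(0,-1)$ is admissible, which proves the claim. The same inclusions and Lemma~\ref{start}(2) show that $\Pi_-j_*$ kills $\cA(0,-1)$. By Lemma~\ref{shift}, $\Pi_-$ is an equivalence on $\cW(\cC)$.\qed
\end{description}

\section{Relative $D_4$ and $G_2^{\dagger}$ Flops}\label{rel}

\subsection{Relative roofs}
The group $\Spin(8)$ acts on the $D_4$ roof. The stabilizer of the equations of the two hyperplane sections is $G_2$, and it acts on $R$. All bundles and exact sequences in Section~\ref{roofs} are equivariant. They therefore descend to the relative roof $s\colon\cE\to B$ associated with a $G$-torsor.

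\subsection{Proof of Theorem \ref{relthm}}
Put $\cD_\pm=p_\pm^*D(\cQ_\pm)$. In the definitions of $\cK_i$, $\cA$ and $\cC$, replace each generator $e$ by the subcategory $e\otimes s^*D(B)$. The conormal bundle $L$ of $\cE$ agrees with $\cO(1,1)$ on the fibers of $s$, so the two differ by a line bundle from $B$. Tensoring with such a line bundle preserves all our subcategories.

Orlov's formulas hold for every projective bundle and every smooth blow-up, so Section~\ref{windows} is unchanged. For bundles $e,e'$ on $\cE$ and $F,F'\in D(B)$, we have
\[
\Hom(e\otimes s^*F,\,e'\otimes s^*F')=\Hom\big(F,\,F'\otimes s_*(e^\vee\otimes e')\big),
\]
and $s_*(e^\vee\otimes e')$ is computed on fibers by base change. Hence Lemma~\ref{van} remains true. For the same reason, a fiberwise exceptional collection gives a semiorthogonal sequence of copies of $D(B)$. These are admissible because $s^*$ has both adjoints, so together they generate an admissible subcategory.

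By \cite[Theorem 3.1]{Sam07}, if a collection on a smooth projective family restricts to a full exceptional collection on every fiber, then these copies of $D(B)$ generate the derived category of the family. Applied to $\cQ_\pm\to B$, this gives Proposition~\ref{kap}. All the inputs of Section~\ref{proof} are now available, and it shows that both functors $\Pi_\pm\colon\cW(\cC)\to D(\cX_\pm)$ are equivalences.\qed

\section{K3 Fibrations from the $D_4$ and $G_2^{\dagger}$ Roofs}\label{K3sec}

\subsection{Cayley trick}
Let $i\colon\cM\hookrightarrow\cE$ be the smooth divisor defined by $\xi$, and now put $L=\cO_\cE(\cM)$. We keep the subcategories of $D(\cE)$ from Section~\ref{rel}.

A point of $\cE$ is a point $q\in\cQ_\pm$ together with a linear form, up to scale, on the fiber of $p_{\pm*}L$ at $q$. It is a singular point of $\cM$ exactly when $p_{\pm*}\xi$ vanishes at $q$ and the form kills the image of its derivative. So the smoothness of $\cM$ implies that $\cM_\pm$ is smooth of codimension $r$.

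Orlov's Cayley trick \cite[Proposition 2.10]{Orl06} then gives an equivalence
\[
D(\cM_\pm)\cong\{F\in D(\cM):\Hom(i^*(\cD_\pm L^m),F)=0\text{ for }0<m<r\}.
\]
For $\cB\subset D(\cE)$, put $\cW'(\cB)=\{F\in D(\cM): i_*F\in\cB\}$. By adjunction and (O1), the equivalence reads $D(\cM_\pm)\cong\cW'(\cD_\pm)$.

\subsection{Proof of Theorem \ref{K3}}
By generic smoothness, the general fiber of $\cM_\pm\to B$ is the smooth zero locus of a regular section of $\cU_\pm(2)$ or $\cG_\pm^\vee(1)$. Such sections form a connected family, and the zero locus of a general one is a K3 surface of degree $12$ \cite{KR22}.

The shifts of Section~\ref{proof} connect $\cD_+$ to $\cD_-$. It therefore suffices to show that $\cW'(\langle\cB,\cB'\rangle)\cong\cW'(\langle\cB',\cB L\rangle)$ for every shift of a subcategory $\cB$.

We argue as in Lemma~\ref{shift}, with $\cT=\cW'(\langle\cB,\cB',\cB L\rangle)$. For $b\in\cB$ there is a triangle
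\[
b\longrightarrow b\otimes L\longrightarrow i_*i^*(b\otimes L).
\]
It shows that $i^*$ embeds $\cB L$ fully faithfully into $\cT$. The image is admissible, since $i^*$ has both adjoints. As $i^*(b\otimes L)=i^!b[1]$, we have
\[
\Hom(i^*(b\otimes L),F)=\Hom(b\otimes L,\,i_*F),\qquad
\Hom(F,i^*(b\otimes L))=\Hom(i_*F,\,b[1]).
\]
So $\cW'(\langle\cB,\cB'\rangle)$ and $\cW'(\langle\cB',\cB L\rangle)$ are the two orthogonals of $i^*(\cB L)$ in $\cT$, and they are equivalent.\qed

\begin{thebibliography}{IMOU20}

\bibitem[BFK19]{BFK19}
M.~Ballard, D.~Favero, and L.~Katzarkov.
Variation of geometric invariant theory quotients and derived categories.
\emph{J. Reine Angew. Math.} 746:235--303, 2019.

\bibitem[BK89]{BK89}
A.~Bondal and M.~Kapranov.
Representable functors, Serre functors, and mutations.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 53:1183--1205, 1989.

\bibitem[BO95]{BO95}
A.~Bondal and D.~Orlov.
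Semiorthogonal decomposition for algebraic varieties.
arXiv:alg-geom/9506012, 1995.

\bibitem[BO02]{BO02}
A.~Bondal and D.~Orlov.
Derived categories of coherent sheaves.
In \emph{Proceedings of the ICM, Vol.~II}, pages 47--56, 2002.

\bibitem[Har24]{Har24}
W.~Hara.
Derived equivalence for the simple flop of type $G_2^{\dagger}$ via tilting bundles.
arXiv:2412.14314, 2024.

\bibitem[Har25]{Har25}
W.~Hara.
Derived equivalence for the simple flop of type $D_4$ via tilting bundles.
arXiv:2508.04579, 2025.

\bibitem[HHP08]{HHP08}
M.~Herbst, K.~Hori, and D.~Page.
Phases of $N=2$ theories in $1+1$ dimensions with boundary.
arXiv:0803.2045, 2008.

\bibitem[HL15]{HL15}
D.~Halpern-Leistner.
The derived category of a GIT quotient.
\emph{J. Amer. Math. Soc.} 28:871--912, 2015.

\bibitem[HLS16]{HLS16}
D.~Halpern-Leistner and I.~Shipman.
Autoequivalences of derived categories via geometric invariant theory.
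\emph{Adv. Math.} 303:1264--1299, 2016.

\bibitem[IMOU20]{IMOU20}
A.~Ito, M.~Miura, S.~Okawa, and K.~Ueda.
Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties.
\emph{Selecta Math.} 26(3):38, 2020.

\bibitem[Kan22]{Kan22}
A.~Kanemitsu.
Mukai pairs and simple $K$-equivalence.
\emph{Math. Z.} 302:2037--2057, 2022.

\bibitem[Kap88]{Kap88}
M.~Kapranov.
On the derived categories of coherent sheaves on some homogeneous spaces.
\emph{Invent. Math.} 92:479--508, 1988.

\bibitem[Kaw02]{Kaw02}
Y.~Kawamata.
$D$-equivalence and $K$-equivalence.
\emph{J. Differential Geom.} 61:147--171, 2002.

\bibitem[KR22]{KR22}
M.~Kapustka and M.~Rampazzo.
Mukai duality via roofs of projective bundles.
\emph{Bull. Lond. Math. Soc.} 54:694--717, 2022.

\bibitem[Kuz08]{Kuz08}
A.~Kuznetsov.
Lefschetz decompositions and categorical resolutions of singularities.
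\emph{Selecta Math.} 13:661--696, 2008.

\bibitem[Kuz18]{Kuz18}
A.~Kuznetsov.
Derived equivalence of Ito--Miura--Okawa--Ueda Calabi--Yau 3-folds.
\emph{J. Math. Soc. Japan} 70:1007--1013, 2018.

\bibitem[Nam03]{Nam03}
Y.~Namikawa.
Mukai flops and derived categories.
\emph{J. Reine Angew. Math.} 560:65--76, 2003.

\bibitem[Orl92]{Orl92}
D.~Orlov.
Projective bundles, monoidal transformations, and derived categories of coherent sheaves.
\emph{Izv. Ross. Akad. Nauk Ser. Mat.} 56:852--862, 1992.

\bibitem[Orl06]{Orl06}
D.~Orlov.
Triangulated categories of singularities and equivalences between Landau--Ginzburg models.
\emph{Sb. Math.} 197:1827--1840, 2006.

\bibitem[Ott88]{Ott88}
G.~Ottaviani.
Spinor bundles on quadrics.
\emph{Trans. Amer. Math. Soc.} 307:301--316, 1988.

\bibitem[Ott90]{Ott90}
G.~Ottaviani.
On Cayley bundles on the five-dimensional quadric.
\emph{Boll. Un. Mat. Ital. A (7)} 4:87--100, 1990.

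\bibitem[RX24]{RX24}
M.~Rampazzo and Y.~Xie.
Derived equivalence for the simple flop of type $D_5$.
arXiv:2410.20446, 2024.

\bibitem[RZ26]{RZ26}
M.~Rampazzo and N.~Zhang.
A classification of simple $K$-equivalences by roof type.
arXiv:2612.40882.

\bibitem[Sam07]{Sam07}
A.~Samokhin.
Some remarks on the derived categories of coherent sheaves on homogeneous spaces.
\emph{J. Lond. Math. Soc.} 76:122--134, 2007.

\bibitem[Seg11]{Seg11}
E.~Segal.
Equivalences between GIT quotients of Landau--Ginzburg B-models.
\emph{Comm. Math. Phys.} 304:411--432, 2011.

\bibitem[Seg16]{Seg16}
E.~Segal.
A new 5-fold flop and derived equivalence.
\emph{Bull. Lond. Math. Soc.} 48:533--538, 2016.

\bibitem[Ued19]{Ued19}
K.~Ueda.
$G_2$-Grassmannians and derived equivalences.
\emph{Manuscripta Math.} 159:549--559, 2019.

\bibitem[Xie24]{Xie24}
Y.~Xie.
Derived equivalences of generalized Grassmannian flops: $D_4$ and $G_2^{\dagger}$ cases.
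arXiv:2412.17130, 2024.

\end{thebibliography}

\end{document}
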